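\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\st}{\mathrm{s}}
\newcommand{\e}{\varepsilon}

\title{Complex singularities and the inner equation for $L_3$\\
in the RPC3BP. A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

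\begin{document}
\maketitle

\begin{abstract}
In the Restricted Planar Circular $3$-Body Problem with small mass ratio, the
stable and unstable manifolds of the Lagrange point $L_3$ are exponentially
close. The asymptotic formula for their distance rests on two theorems of
Baldom\'a, Giralt and Guardia. One describes the complex singularities of the
separatrix of an averaged Hamiltonian. The other constructs two solutions of an
inner equation and computes their difference.

We give short, self-contained proofs of both. For the first, we observe that
time along the separatrix is a Schwarz--Christoffel map onto an explicit
polygon. This yields the singularities, the zeroes and a larger domain of
analyticity at once. For the second, we restrict the inner equation to its zero
energy level. The solutions then come from a plain contraction, and their
difference satisfies a scalar linear equation.
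\end{abstract}

\tableofcontents

\section{Introduction}

The Restricted Planar Circular $3$-Body Problem (RPC3BP) describes a massless
particle attracted by two bodies, of masses $1-\mu$ and $\mu$, which revolve on
circles in the plane of the particle. In a rotating frame it is an autonomous
Hamiltonian system with five equilibria. The equilibrium $L_3$, which lies on
the far side of the heavy body, is a saddle-center. As $\mu\to0$ its real
eigenvalues are of order $\sqrt\mu$, while the imaginary ones tend to $\pm i$.

\subsection{The splitting of the invariant manifolds of $L_3$}

Because of these two time scales, the one-dimensional invariant manifolds of
$L_3$ split by an exponentially small amount. According to \cite{BGG22,BGG23},
their distance at the first crossing of a suitable section is
\begin{equation}\label{eq:dist}
\sqrt[3]{4}\,\mu^{\frac13}e^{-\frac{A}{\sqrt\mu}}
\left[\,|\Theta|+\OO\left(\frac{1}{|\log\mu|}\right)\right].
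\end{equation}
The two constants come from the two main theorems of \cite{BGG22}. Theorem~2.2
there identifies $A$ as the distance from the real axis to the nearest
singularities of an unperturbed separatrix. Theorem~2.7 there defines the Stokes
constant $\Theta$ through the difference of two solutions of the inner equation.

The purpose of this paper is to reprove these two theorems, together with the
accompanying Proposition~2.3 and Corollary~2.4 of \cite{BGG22}. We take the
averaged Hamiltonian and the inner equation as they are written in that paper,
and we use none of its results. The derivation of these equations, the matching
that leads to \eqref{eq:dist} and the question of whether $\Theta$ vanishes are
not treated here.

\subsection{Earlier work}

The use of complex singularities and inner equations to measure exponentially
small splittings goes back to Lazutkin \cite{Laz05}, whose program was completed
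by Gelfreich \cite{Gel99}.

In \cite{BGG22}, the singularities of the separatrix are first written as
integrals along paths on a Riemann surface. The paths are then sorted into nine
families, which are examined one by one, and the zeroes need a further analysis
of the same kind. The inner equation is studied there as a three-dimensional
system, by the method of \cite{Bal06,BS08}. Its solutions come from a
Gauss--Seidel iteration, based on a list of estimates for first and second
derivatives. Their difference is obtained from an integral equation, which is
solved first with polynomial and then with exponential weights.

In \cite{BCGG23} the three-dimensional fixed point argument is redone with
explicit constants, which removes the Gauss--Seidel step, and $\Theta\ne0$ is
proved with computer assistance. The formula for the difference is quoted there
from \cite{BGG22}. We know of no other proof of either theorem.

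\subsection{Strategy of the proofs}

The argument has four steps.
\begin{enumerate}[label=\Alph*.]
\item Time along the separatrix, as a function of the cosine of half the
resonant angle, maps the upper half-plane conformally onto a polygon. To see
this it is enough to know the argument of its derivative on the real line.
\item Two reflections of the inverse map continue the separatrix to a slit
strip. The singularities are the reentrant corner of the polygon and its mirror
image.
\item On its zero energy level, the inner equation becomes a two-dimensional
system whose Jacobian is $\operatorname{diag}(i,-i)+\OO(U^{-2})$. One scaling
gives all the estimates, and a contraction gives the two solutions.
\item The difference of these solutions is bounded, so its expanding component
is controlled pointwise by the contracting one. The latter then solves a scalar
linear equation, which we integrate.
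\end{enumerate}

The tools are not new. The variable used in Step~A, and the integral for the
time, are taken from \cite{BGG22}. Inverting a Schwarz--Christoffel map and
reflecting is the classical construction of elliptic functions; see \cite{DT02}
for these maps and \cite{Gon26} for a recent use in a problem of analytic
continuation from probability. Step~C uses the usual isoenergetic reduction
\cite[\S45]{Arn89}, and integration along slanted rays as in
\cite{Bal06,BS08,BGG22}. The reduced system is close in form to those whose
Stokes phenomenon is studied in \cite{Bit17,Kli17}, although we need no
normalization theorem. The estimate in Step~D is a standard one for exponential
dichotomies \cite{Cop78}.

Section~\ref{sec:main} contains the statements. Steps A and B are carried out in
Section~\ref{sec:sep}, and Steps C and D in Section~\ref{sec:inner}.

\section{Main results}\label{sec:main}

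\subsection{The averaged Hamiltonian and its separatrix}

The slow motion near the $1{:}1$ resonance is governed by
\[
H_{\mathrm p}(\lambda,\Lambda)=-\frac32\Lambda^2+1-\cos\lambda
-\frac{1}{\sqrt{2+2\cos\lambda}},
\qquad
\dot\lambda=\partial_\Lambda H_{\mathrm p}=-3\Lambda,\quad
\dot\Lambda=-\partial_\lambda H_{\mathrm p}.
\]
The origin is a saddle with energy $-\frac12$. Let
$\sigma(t)=(\lambda_h(t),\Lambda_h(t))$ be the homoclinic solution with
$\lambda_h(t)\in(0,\pi)$ and $\Lambda_h(0)=0$. Put
$a_\pm=-\frac12\pm\frac{\sqrt2}{2}$ and
\begin{equation}\label{eq:AB}
A=\int_0^{a_+}\frac{1}{1-x}\sqrt{\frac{x}{3(x+1)(a_+-x)(x-a_-)}}\,dx,
\qquad B=\pi\sqrt{\frac{2}{21}}.
\end{equation}
Numerically, $A\approx0.177744$ and $B\approx0.969516$. We consider the slit
strip
\[
\Omega=\{t\in\C:|\Im t|<B\}\setminus\{is: s\in\R,\ |s|\ge A\}.
\]

\begin{theorem}\label{thm:sep}
One has $A<B$, and the following statements hold.
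\begin{enumerate}
\item The function $\sigma$ extends analytically to $\Omega$. In particular, it
is analytic in the strip $\Pi_A=\{|\Im t|<A\}$ and at every point of
$\partial\Pi_A$ other than $\pm iA$.
\item The points $\pm iA$ are singular. There is $\nu>0$ such that, if
$0<|t-iA|<\nu$ and $\arg(t-iA)\in(-\frac{3\pi}{2},\frac\pi2)$, then
\begin{equation}\label{eq:expansion}
\begin{aligned}
\lambda_h(t)&=\pi+3\alpha_+(t-iA)^{\frac23}+\OO\big(|t-iA|^{\frac43}\big),\\
\Lambda_h(t)&=-\frac{2\alpha_+}{3}(t-iA)^{-\frac13}+\OO\big(|t-iA|^{\frac13}\big),
\end{aligned}
\end{equation}
where $\alpha_+=-2^{-1/3}e^{i\pi/3}$, so that $\alpha_+^3=\frac12$. The
corresponding formulas hold at $-iA$, with
$\arg(t+iA)\in(-\frac\pi2,\frac{3\pi}{2})$ and $\alpha_-=\overline{\alpha_+}$.
\item The only zero of $\Lambda_h$ in $\Omega$ is $t=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:bow}
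For some $\beta\in(0,\frac\pi2)$, the function $\sigma$ extends analytically to
a neighborhood of
$\{|\Im t|\le A+\tan\beta\,|\Re t|\}\setminus\{\pm iA\}$, and $\Lambda_h$
vanishes in this set only at $t=0$.
\end{corollary}

Since $\overline{\Pi_A}\setminus\{\pm iA\}\subset\Omega$, these statements
contain Theorem~2.2, Proposition~2.3 and Corollary~2.4 of \cite{BGG22}.

\subsection{The inner equation and the difference of its solutions}

The inner Hamiltonian of \cite{BGG22} is
\begin{equation}\label{eq:H}
\HH(U,W,X,Y)=W+XY-\frac34U^{\frac23}W^2
-\frac{1}{3U^{\frac23}}\left(\frac{1}{\sqrt{1+\JJ}}-1\right),
\end{equation}
where the square root equals $1$ at $\JJ=0$ and
\begin{align*}
\JJ={}&\frac{4W^2}{9U^{\frac23}}-\frac{16W}{27U^{\frac43}}+\frac{16}{81U^2}
+\frac{4(X+Y)}{9U}\left(W-\frac{2}{3U^{\frac23}}\right)\\
&-\frac{4i(X-Y)}{3U^{\frac23}}-\frac{X^2+Y^2}{3U^{\frac43}}
+\frac{10XY}{9U^{\frac43}}.
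\end{align*}
The inner equation is the equation for the orbits written as graphs
$Z(U)=(W(U),X(U),Y(U))$. With a prime denoting $d/dU$, it reads
\begin{equation}\label{eq:inner}
Z'=\frac{1}{\partial_W\HH}
\big(-\partial_U\HH,\ i\partial_Y\HH,\ -i\partial_X\HH\big).
\end{equation}
This is the equation $\partial_UZ=\mathcal AZ+\mathcal R[Z]$ of \cite{BGG22},
with its right-hand side put over a common denominator.

Fix $\beta_0\in(0,\frac\pi2)$. For $\kappa>0$, define
\[
\DD^\un_\kappa=\{U\in\C:|\Im U|\ge\tan\beta_0\,\Re U+\kappa\},\qquad
\DD^\st_\kappa=-\DD^\un_\kappa,
\]
\[
\EE_\kappa=\DD^\un_\kappa\cap\DD^\st_\kappa\cap\{\Im U<0\}
=\{\Im U\le-\kappa-\tan\beta_0\,|\Re U|\}.
\]
Fractional powers are taken with $\arg U\in(-2\pi,0)$ in $\DD^\un_\kappa$ and
with $\arg U\in(-\pi,\pi)$ in $\DD^\st_\kappa$. The two choices agree in
$\EE_\kappa$.

\begin{theorem}\label{thm:inner}
There are constants $\kappa_0,b_1,b_2>0$ and $\Theta\in\C$ such that, for every
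$\kappa\ge\kappa_0$, the following statements hold.
\begin{enumerate}
\item For $\diamond=\un,\st$, equation \eqref{eq:inner} has an analytic solution
$Z^\diamond=(W^\diamond,X^\diamond,Y^\diamond)$ in $\DD^\diamond_\kappa$ with
\begin{equation}\label{eq:bounds}
|U^{\frac83}W^\diamond|\le b_1,\qquad
|U^{\frac43}X^\diamond|\le b_1,\qquad
|U^{\frac43}Y^\diamond|\le b_1.
\end{equation}
\item There is an analytic function $\chi=(\chi_1,\chi_2,\chi_3)$ such that, in
$\EE_\kappa$,
\[
Z^\un(U)-Z^\st(U)=\Theta e^{-iU}\big((0,0,1)+\chi(U)\big)
\]
and
\[
|U^{\frac73}\chi_1|\le b_2,\qquad |U^2\chi_2|\le b_2,\qquad |U\chi_3|\le b_2.
\]
In particular, $\Theta=0$ if and only if $Z^\un=Z^\st$ in $\EE_\kappa$.
\end{enumerate}
\end{theorem}

This is Theorem~2.7 of \cite{BGG22}. The bounds \eqref{eq:bounds} determine the
solutions (see Remark~\ref{rem:unique}), so $\Theta$ is the same constant as in
that paper.

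\begin{remark}
By \eqref{eq:expansion}, along the separatrix one has
\[
\sqrt{2+2\cos\lambda_h}=2\cos\frac{\lambda_h}{2}\sim-3\alpha_+(t-iA)^{\frac23}.
\]
The derivation of \eqref{eq:H} in \cite[Section~4.2]{BGG22} appears to use the
opposite determination of this root. Changing the determination reverses the
sign of the last term of \eqref{eq:H}, and this may change the value of
$\Theta$. Theorem~\ref{thm:inner} holds for both signs with the same proof: in
\eqref{eq:scaled} below, the function $\ell$ becomes $-\ell$ and the remainder
$G$ is modified.
\end{remark}

\section{The separatrix in complex time}\label{sec:sep}

We first describe the time as a conformal map (Section~\ref{sec:polygon}), and
then invert it (Section~\ref{sec:reflect}).

\subsection{Time as a Schwarz--Christoffel map}\label{sec:polygon}

Let $q(t)=\cos(\lambda_h(t)/2)$. For real $t$ we have
$\sqrt{2+2\cos\lambda_h}=2q$, and the relation $H_{\mathrm p}=-\frac12$ becomes
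\begin{equation}\label{eq:energy}
\Lambda_h^2=\frac{4}{3q}(1-q)(q-a_+)(q-a_-).
\end{equation}
Hence $q(0)=a_+$. By reversibility $q$ is even, and on $[0,\infty)$ it increases
from $a_+$ towards $1$. Since $\dot q=\frac32\sqrt{1-q^2}\,\Lambda_h$, we get
$t=F(q(t))$ for $t\ge0$, where
\[
F(z)=\int_{a_+}^zf(\zeta)\,d\zeta,\qquad
f(z)=\frac{\sqrt z}{\sqrt3\,(1-z)\sqrt{z-a_+}\,\sqrt{z+1}\,\sqrt{z-a_-}}.
\]
We regard $f$ and $F$ as analytic functions in the upper half-plane $\mathbb H$.
Each root is the principal one, and values on $\R$ are limits from above. Note
that $a_-<-1<0<a_+<1$.

The singularities of $f$ at $a_\pm$ and $-1$ are integrable, and
$f(z)=\OO(z^{-2})$ at infinity. Thus $F$ is continuous on $K\setminus\{1\}$,
where $K=\mathbb H\cup\R\cup\{\infty\}$. The function $(1-z)f(z)$ is analytic at
$z=1$, with value $\sqrt{2/21}=B/\pi$. Therefore, near $z=1$,
\begin{equation}\label{eq:log}
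F(z)=-\frac B\pi\log(1-z)+\phi(z),\qquad \arg(1-z)\in[-\pi,0],
\end{equation}
with $\phi$ analytic and real on the real axis.

\begin{lemma}\label{lem:polygon}
One has $A<B$. With $d=\int_{-1}^0f(x)\,dx>0$, the function $F$ maps $\mathbb H$
conformally onto the polygon
\[
\PP=\{\Re t>0,\ 0<\Im t<B\}\cup\{\Re t>-d,\ A<\Im t<B\},
\]
and it maps $K\setminus\{1\}$ homeomorphically onto $\overline\PP$.
\end{lemma}

\begin{proof}
Let $z$ run along the real line in the increasing direction, starting to the
right of $1$ and passing through $\infty$. A root $\sqrt{z-c}$ is positive for
$z>c$ and is $i$ times a positive number for $z<c$. This gives the second column
of the following table.
\[
\begin{array}{c|c|l}
z & f/|f| & \text{motion of }F(z)\\ \hline
(1,+\infty)\cup(-\infty,a_-) & -1 & \text{left, from }+\infty+iB\text{ to }-d+iB\\
(a_-,-1) & -i & \text{down, from }-d+iB\text{ to }-d+iA\\
(-1,0) & 1 & \text{right, from }-d+iA\text{ to }iA\\
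(0,a_+) & -i & \text{down, from }iA\text{ to }0\\
(a_+,1) & 1 & \text{right, from }0\text{ to }+\infty
\end{array}
\]
The endpoints in the third column follow from $F(a_+)=0$, from the definitions
of $A$ and $d$, and from \eqref{eq:log}, which shows that $\Im F=B$ to the right
of $1$. The second row implies $A<B$. So $F(z)$ runs once along $\partial\PP$,
in the positive sense.

Fix $t_0\notin\partial\PP$ and remove from $K$ a small half-disc centered at
$1$. By \eqref{eq:log}, this half-disc and its bounding arc are mapped far to
the right of $t_0$. Hence the image of the boundary of the remaining region
winds once around $t_0$ if $t_0\in\PP$, and zero times otherwise. By the
argument principle, in $\mathbb H$ the function $F$ takes each value of $\PP$
exactly once and no value outside $\overline\PP$. Being open, it takes no value
of $\partial\PP$ there either.

Thus $F:K\setminus\{1\}\to\overline\PP$ is a continuous bijection. Setting
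$F(1)=\infty$ makes it a continuous injection of the compact set $K$ into the
Riemann sphere, so its inverse is continuous.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep} and Corollary~\ref{cor:bow}}
\label{sec:reflect}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
The function $F^{-1}$ is analytic in $\PP$ and equals $q$ on $[0,\infty)$. It
is continuous and real on the sides $[0,\infty)$ and $[0,iA]$. Schwarz
reflection across $(0,\infty)$ gives an analytic function in the half-strip
$\{\Re t>0,\ |\Im t|<B\}$, with real boundary values on $(-iA,iA)$. A second
reflection, across this segment, gives an analytic function in $\Omega$. It
extends $q$, because $q$ is even, and we still denote it by $q$.

By construction, $q$ is real only on the cross $\R\cup(-iA,iA)$. On the cross,
the last two rows of the table show that $q\in(0,1)$, with $q=a_+$ only at
$t=0$. In particular, $q$ omits $(-\infty,0]\cup[1,\infty)$. Hence
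$\lambda_h=2\arccos q$ and $\Lambda_h=-\dot\lambda_h/3$ are analytic in
$\Omega$, which proves Item~1. The identity \eqref{eq:energy} persists in
$\Omega$, and its right-hand side vanishes only at $t=0$. This proves Item~3.

For Item~2, take first $t=is$ with $s<A$ close to $A$. Then $q=q(t)$ is small
and positive. Since $a_+a_-=-\frac14$,
\[
A+it=\int_0^q|f(x)|\,dx=\frac{4}{3\sqrt3}\,q^{\frac32}\big(1+\OO(q)\big),
\]
where the last factor is analytic at $q=0$. Substituting
$q=\sin\frac{\pi-\lambda_h}{2}$, we see that $(A+it)^{2/3}$ is an analytic
function of $\pi-\lambda_h$, which vanishes at $0$ with derivative $2^{1/3}/3$.
Its local inverse $\psi(z)=3\cdot2^{-1/3}z+\OO(z^2)$ satisfies
\[
\lambda_h(t)=\pi-\psi\big((A+it)^{\frac23}\big).
\]
If $\nu$ is small, both sides are analytic in the slit disc of Item~2, so they
agree there. In that disc $(A+it)^{2/3}=e^{i\pi/3}(t-iA)^{2/3}$. This gives the
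first formula in \eqref{eq:expansion}, and differentiating the last display
gives the second. Since $\Lambda_h$ is unbounded near $iA$, this point is
singular. The statement at $-iA$ follows from
$\sigma(\bar t)=\overline{\sigma(t)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bow}]
For large real $t$, formula \eqref{eq:log} gives
\[
e^{-\frac{\pi t}{2B}}
=\sqrt2\,\sin\frac{\lambda_h}{4}\;
\exp\left(-\frac{\pi}{2B}\,\phi\Big(\cos\frac{\lambda_h}{2}\Big)\right).
\]
The right-hand side is analytic in $\lambda_h$ and has a simple zero at $0$.
Inverting it, we find $T>0$ such that $\lambda_h$ extends analytically to
$\Re t>T$, with $\dot\lambda_h\ne0$. By evenness, the same holds for $\Re t<-T$.
These extensions agree with the one in $\Omega$, since each overlap is a
half-strip containing a real half-line. It remains to choose $\beta$ with
$A+T\tan\beta<B$.
\end{proof}

\section{The inner equation on its zero energy level}\label{sec:inner}

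In this section we prove Theorem~\ref{thm:inner}. We eliminate $W$ in
Section~\ref{sec:reduction}, construct the solutions in
Section~\ref{sec:existence} and compute their difference in
Section~\ref{sec:difference}. We write $v=(X,Y)$ and use the maximum norm in
$\C^2$.

\subsection{Reduction to two dimensions}\label{sec:reduction}

In the next lemma, $U$ may be any point of the Riemann surface of $U^{1/3}$.

\begin{lemma}\label{lem:reduction}
For every $R>0$ there are $r,C>0$ and a function $h(U,v)=XY+k(U,v)$, analytic
for $|U|\ge r$ and $|v|\le R|U|^{-4/3}$, such that $\HH=0$ and
$\partial_W\HH\ne0$ on the graph $W=-h(U,v)$. Moreover, with
$N=(i\partial_Yk,-i\partial_Xk)$,
\begin{equation}\label{eq:est}
|h|\le\frac{C}{|U|^{\frac83}},\qquad
|N|\le\frac{1}{|U|^{\frac43}},\qquad
\|D_vN\|\le\frac{C}{|U|^{2}},\qquad
\|D_v\partial_Uh\|\le\frac{C}{|U|^{\frac73}}.
\end{equation}
\end{lemma}

\begin{proof}
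Put $\e=1/U$ and $(W,X,Y)=(U^{-8/3}w,\,U^{-4/3}x,\,U^{-4/3}y)$. Then
$\JJ=6\e^2\ell+\e^4P$, where $P$ is a polynomial in $(\e,w,x,y)$ and
\[
\ell=\frac{8}{243}-\frac{2i}{9}(x-y)-\frac{4\e}{81}(x+y).
\]
Since $(1+\JJ)^{-1/2}-1=-\frac12\JJ+\OO(\JJ^2)$, we obtain
\begin{equation}\label{eq:scaled}
U^{\frac83}\HH=w+xy+\ell+\e^2G(\e,w,x,y),
\end{equation}
with $G$ analytic in a neighborhood of $\{0\}\times\C^3$.

We look for a zero of the form $w=-xy-\ell-\e^2m$. The equation for $m$ is
$m=G(\e,-xy-\ell-\e^2m,x,y)$, and at $\e=0$ its right-hand side does not depend
on $m$. By the implicit function theorem and compactness, for large $r$ it has a
solution $m(\e,x,y)$ which is analytic near the closed polydisc $|\e|\le1/r$,
$|x|,|y|\le R$. We set
\[
k=U^{-\frac83}(\ell+\e^2m).
\]
On the graph $W=-h$ we have $\HH=0$, and $\partial_W\HH=1+\OO(\e^2)\ne0$ if $r$
is large.

Consider any expression $U^{-a}p(\e,x,y)$ with $p$ analytic near the polydisc.
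It is $\OO(|U|^{-a})$. Its derivatives in the original variables have the same
form: $\partial_X$ and $\partial_Y$ lower $a$ by $\frac43$, and $\partial_U$
raises $a$ by $1$. This gives the first and the last bound in \eqref{eq:est}.
The components of $U^{4/3}N$ have modulus $\frac29+\OO(\e)$, which gives the
second bound for large $r$. Finally, $\ell$ is affine in $(x,y)$, so the second
derivatives of $k$ in $v$ are $\e^2$ times those of $m$ in $(x,y)$. This gives
the third bound.
\end{proof}

Differentiating $\HH(U,-h,X,Y)=0$, we find that
$\partial_j\HH=\partial_W\HH\,\partial_jh$ on the graph, for $j=U,X,Y$. So on
the graph equation \eqref{eq:inner} consists of the system
\begin{equation}\label{eq:reduced}
X'=iX+N_1(U,v),\qquad Y'=-iY+N_2(U,v)
\end{equation}
and of the equation
\begin{equation}\label{eq:W}
W'=-\partial_Uh(U,v).
\end{equation}
System \eqref{eq:reduced} is $X'=i\partial_Yh$, $Y'=-i\partial_Xh$, so along its
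solutions $\frac{d}{dU}h=\partial_Uh$. Therefore every solution $v$ of
\eqref{eq:reduced}, completed with $W=-h(U,v)$, satisfies \eqref{eq:W} and
solves \eqref{eq:inner}.

\subsection{Existence of the two solutions}\label{sec:existence}

Let
\[
M=\int_0^\infty e^{-s\sin\beta_0}(1+s)^{\frac43}\,ds\ge1,
\]
and let $r$ and $C$ be given by Lemma~\ref{lem:reduction} with $R=M$. In
$\DD^\diamond_\kappa$ we have
$|U|\ge\cos\beta_0\,|\Im U|+\sin\beta_0\,|\Re U|\cdot(\mp1)^{\!}\,
\operatorname{sgn}(\Re U)\ge\kappa\cos\beta_0$, with the upper sign for
$\diamond=\un$. Hence we can fix $\kappa_1$ so large that
\begin{equation}\label{eq:kappa}
|U|\ge\max\{1,r\}\quad\text{and}\quad MC|U|^{-2}\le\tfrac12
\qquad\text{in }\DD^\un_{\kappa_1}\cup\DD^\st_{\kappa_1}.
\end{equation}
We denote by $\DD^\diamond$ and $\EE$ the interiors of $\DD^\diamond_{\kappa_1}$
and $\EE_{\kappa_1}$, and we work in these sets from now on. They contain
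$\DD^\diamond_\kappa$ and $\EE_\kappa$ for all $\kappa\ge\kappa_0:=\kappa_1+1$,
so no constant will depend on $\kappa$.

\begin{proposition}\label{prop:existence}
For $\diamond=\un,\st$, system \eqref{eq:reduced} has an analytic solution
$v^\diamond$ in $\DD^\diamond$ with $|v^\diamond(U)|\le M|U|^{-4/3}$.
\end{proposition}

\begin{proof}
Take $\omega=-e^{i\beta_0}$ if $\diamond=\un$, and $\omega=e^{-i\beta_0}$ if
$\diamond=\st$. If $U\in\DD^\diamond$, the rays $U+\omega s$ and
$U+\bar\omega s$, $s\ge0$, stay in $\DD^\diamond$. Indeed, along them $|\Im U|$
decreases by at most $s\sin\beta_0$, while $\tan\beta_0\,\Re U$ moves by
$s\sin\beta_0$ in the favorable direction.

On the Banach space of analytic maps $\varphi:\DD^\diamond\to\C^2$ with finite
norm $\|\varphi\|=\sup|U|^{4/3}|\varphi(U)|$, define
\[
\GG[\varphi](U)=-\left(
\omega\int_0^\infty e^{-i\omega s}\varphi_1(U+\omega s)\,ds,\ \
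\bar\omega\int_0^\infty e^{i\bar\omega s}\varphi_2(U+\bar\omega s)\,ds\right).
\]
Both exponentials have modulus $e^{-s\sin\beta_0}$. Since $|U+\omega s|\ge1$, we
have $|U|\le(1+s)|U+\omega s|$, and likewise for $\bar\omega$. Hence
$\GG[\varphi]$ is analytic and $\|\GG[\varphi]\|\le M\|\varphi\|$.
Differentiating along the rays gives
$\GG[\varphi]'=\operatorname{diag}(i,-i)\,\GG[\varphi]+\varphi$.

By \eqref{eq:est} and \eqref{eq:kappa}, the map $v\mapsto\GG[N(\cdot,v)]$ sends
the ball $\|v\|\le M$ into itself, with Lipschitz constant at most $\frac12$.
Its fixed point solves \eqref{eq:reduced}.
\end{proof}

Setting $W^\diamond=-h(U,v^\diamond)$ and $b_1=\max\{M,C\}$, we obtain Item~1 of
Theorem~\ref{thm:inner}.

\begin{remark}\label{rem:unique}
Let $(W,v)$ be any solution of \eqref{eq:inner} in $\DD^\diamond_\kappa$ which
satisfies \eqref{eq:bounds} for some $b_1$. Along it $\HH$ is constant and tends
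to zero, so $\HH=0$. For small $\e$, the right-hand side of \eqref{eq:scaled} is
injective in $w$ on any fixed disc. Hence, after increasing $R$ and $\kappa$, we
have $W=-h(U,v)$, and $v$ solves \eqref{eq:reduced}. Then
$v-\GG[N(\cdot,v)]=(c_1e^{iU},c_2e^{-iU})$ is bounded, so $c_1=c_2=0$. The
Lipschitz estimate above now gives $v=v^\diamond$ for large $\kappa$, and
analytic continuation gives it wherever both are defined.
\end{remark}

\subsection{The difference of the solutions}\label{sec:difference}

Write $Z^\un-Z^\st=(\Delta W,\Delta X,\Delta Y)$ and
$\Delta v=(\Delta X,\Delta Y)$. The function $n=N(U,v^\un)-N(U,v^\st)$ is
analytic in $\EE$. By \eqref{eq:reduced} and \eqref{eq:est},
\begin{equation}\label{eq:diff}
\Delta X'=i\Delta X+n_1,\qquad \Delta Y'=-i\Delta Y+n_2,\qquad
|n|\le C|U|^{-2}|\Delta v|.
\end{equation}
All the integrations below are along vertical rays. If $U\in\EE$ and $s\ge0$,
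then
\begin{equation}\label{eq:ray}
U-is\in\EE,\qquad |U-is|^2\ge|U|^2+s^2.
\end{equation}

\begin{lemma}\label{lem:cone}
In $\EE$ one has $|\Delta X|\le2C|U|^{-2}|\Delta Y|\le|\Delta Y|$. If $\Delta Y$
vanishes at some point of $\EE$, then $\Delta v\equiv0$.
\end{lemma}

\begin{proof}
Fix $U\in\EE$ and put $\eta=C|U|^{-2}\le\frac12$. The number
$S=\sup_{s\ge0}|\Delta v(U-is)|$ is finite by Proposition~\ref{prop:existence}.
Along the ray $U-is$, we have $|n|\le\eta S$ and
\[
\frac{d}{ds}\Delta X=\Delta X-in_1,\qquad
\frac{d}{ds}\Delta Y=-\Delta Y-in_2.
\]
Since $\Delta X$ is bounded, variation of constants gives
\begin{align*}
\Delta X(U-is)&=i\int_s^\infty e^{s-\tau}n_1(U-i\tau)\,d\tau,\\
\Delta Y(U-is)&=e^{-s}\Delta Y(U)-i\int_0^se^{\tau-s}n_2(U-i\tau)\,d\tau.
\end{align*}
Both integrals are at most $\eta S$ in modulus. Thus $S\le|\Delta Y(U)|+\eta S$,
and so $S\le2|\Delta Y(U)|$. It follows that
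$|\Delta X(U)|\le\eta S\le2\eta|\Delta Y(U)|$. If $\Delta Y(U)=0$, then $S=0$.
In that case $\Delta v$ vanishes on a ray, and hence in all of $\EE$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:inner}]
If $\Delta v\equiv0$, then $\Delta W\equiv0$ too, and we take $\Theta=0$ and
$\chi=0$.

Otherwise, by Lemma~\ref{lem:cone}, $\Delta Y$ has no zeroes and
$|\Delta v|=|\Delta Y|$. So $\rho=n_2/\Delta Y$ is analytic in $\EE$, and
\eqref{eq:diff} gives the scalar equation
\[
\Delta Y'=(-i+\rho)\Delta Y,\qquad |\rho|\le C|U|^{-2}.
\]
By \eqref{eq:ray}, the function $I(U)=i\int_0^\infty\rho(U-is)\,ds$ is analytic
in $\EE$, with $I'=\rho$ and $|I(U)|\le\pi C/(2|U|)$. Since $\EE$ is connected,
there is a constant $\Theta\ne0$ such that
\[
\Delta Y(U)=\Theta\,e^{-iU}e^{I(U)}.
\]
Therefore
\[
\chi_3=e^{I}-1=\OO(|U|^{-1}),\qquad
\chi_2=e^{I}\,\frac{\Delta X}{\Delta Y}=\OO(|U|^{-2}),
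\]
where the second bound is Lemma~\ref{lem:cone}.

It remains to estimate $\chi_1=\Theta^{-1}e^{iU}\Delta W$. By \eqref{eq:W} and
the last bound in \eqref{eq:est},
\[
|\Delta W'(U)|\le C|U|^{-\frac73}|\Delta Y(U)|
\le C_1|U|^{-\frac73}\,|\Theta e^{-iU}|,
\qquad C_1=Ce^{\pi C/2}.
\]
Moreover, $\Delta W(U-is)\to0$ as $s\to\infty$ by \eqref{eq:bounds}. Integrating
along the ray and using \eqref{eq:ray}, we obtain
\[
|\Delta W(U)|\le C_1|U|^{-\frac73}\,|\Theta e^{-iU}|\int_0^\infty e^{-s}\,ds.
\]
That is, $|U^{7/3}\chi_1|\le C_1$, which completes the proof.
\end{proof}

\begin{thebibliography}{BCGG23}
\footnotesize

\bibitem[Arn89]{Arn89}
V.~I. Arnold, \emph{Mathematical Methods of Classical Mechanics}, 2nd ed.,
Springer, 1989.

\bibitem[Bal06]{Bal06}
I.~Baldom\'a, The inner equation for one and a half degrees of freedom rapidly
forced Hamiltonian systems, \emph{Nonlinearity} 19 (2006), 1415--1445.

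\bibitem[BCGG23]{BCGG23}
I.~Baldom\'a, M.~J. Capi\'nski, M.~Giralt and M.~Guardia, Breakdown of
homoclinic orbits to $L_3$: Nonvanishing of the Stokes constant,
arXiv:2312.13138.

\bibitem[BGG22]{BGG22}
I.~Baldom\'a, M.~Giralt and M.~Guardia, Breakdown of homoclinic orbits to $L_3$
in the RPC3BP (I). Complex singularities and the inner equation,
\emph{Adv. Math.} 408 (2022), 108562. Our references are to the version
arXiv:2107.09942 of July 2021.

\bibitem[BGG23]{BGG23}
I.~Baldom\'a, M.~Giralt and M.~Guardia, Breakdown of homoclinic orbits to $L_3$
in the RPC3BP (II). An asymptotic formula, \emph{Adv. Math.} 430 (2023), 109218.

\bibitem[BS08]{BS08}
I.~Baldom\'a and T.~M. Seara, The inner equation for generic analytic unfoldings
of the Hopf-zero singularity, \emph{Discrete Contin. Dyn. Syst. Ser. B} 10
(2008), 323--347.

\bibitem[Bit17]{Bit17}
A.~Bittmann, Doubly-resonant saddle-nodes in $(\C^3,0)$ and the fixed
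singularity at infinity in Painlev\'e equations: analytic classification,
arXiv:1709.10333.

\bibitem[Cop78]{Cop78}
W.~A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in
Mathematics 629, Springer, 1978.

\bibitem[DT02]{DT02}
T.~A. Driscoll and L.~N. Trefethen, \emph{Schwarz--Christoffel Mapping},
Cambridge University Press, 2002.

\bibitem[Gel99]{Gel99}
V.~G. Gelfreich, A proof of the exponentially small transversality of the
separatrices for the standard map, \emph{Comm. Math. Phys.} 201 (1999),
155--216.

\bibitem[Gon26]{Gon26}
J.~E. Gonz\'alez Rangel, Asymptotics for the Laplace transform of the Elephant
Random Walk via Schwarz--Christoffel mappings, arXiv:2607.15125.

\bibitem[Kli17]{Kli17}
M.~Klime\v{s}, Stokes phenomenon and confluence in non-autonomous Hamiltonian
systems, arXiv:1709.09078.

\bibitem[Laz05]{Laz05}
V.~F. Lazutkin, Splitting of separatrices for the Chirikov standard map,
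\emph{J. Math. Sci.} 128 (2005), 2687--2705 (Russian original, 1984).

\end{thebibliography}

\end{document}
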